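\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\X}{\mathcal X}
\newcommand{\Hh}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Ll}{\mathcal L}
\newcommand{\bu}{{\bf u}}
\newcommand{\ub}{\bar{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bW}{{\bf W}}
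\newcommand{\eo}{{\bf e}_1}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{3-D subsonic flows with large vorticity and no symmetry\\ for the compressible Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady Euler--Poisson system in a cylinder of arbitrary smooth cross section, with the pressure prescribed at the exit. We prove that a smooth subsonic flow with positive axial velocity is structurally stable under three dimensional perturbations if and only if its linearized problem has only the zero solution. Neither symmetry nor smallness of the vorticity is assumed. The criterion holds for all one dimensional flows, for all isentropic shear flows, and, outside a discrete set of nozzle lengths, for all columnar flows with swirl of any size. An example shows that exceptional lengths do occur. The proof uses a Clebsch--Weber decomposition of the velocity, in which the vorticity acts as a Volterra operator modulo a smoothing one.
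\end{abstract}

\section{Introduction and main results}

The density $\rho$, velocity $\bu$, entropy $S$ and electric potential $\Phi$ of a steady electron gas with doping profile $b$ satisfy the Euler--Poisson system
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\na p=\rho\na\Phi,\\
\dv(\rho\bu\,\mathcal B)=\rho\bu\cdot\na\Phi,\\
\Delta\Phi=\rho-b.
\end{cases}
\end{equation}
Here $p=A\exp(S/c_v)\rho^\gamma$, with constants $A,c_v>0$ and $\gamma>1$. The enthalpy $h$, the sound speed $c$, Bernoulli's function $\mathcal B$ and two auxiliary quantities are given by
\[
h=\frac{\gamma p}{(\gamma-1)\rho},\quad c^2=(\gamma-1)h,\quad \mathcal B=\frac{|\bu|^2}2+h,\quad K=\mathcal B-\Phi,\quad s=\frac S{\gamma c_v}.
\]
We write $\rho=H(s,h)$ and $h=\mathfrak h(p,s)$. Since $dh=h\,ds+dp/\rho$, for $\rho>0$ the system is equivalent to
\begin{equation}\label{EP2}
\dv(\rho\bu)=0,\quad (\curl\bu)\times\bu+\na K=h\na s,\quad \bu\cdot\na K=\bu\cdot\na s=0,\quad \Delta\Phi=\rho-b.
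\end{equation}

Bae, Duan and Xie proved that one dimensional subsonic solutions of any size are structurally stable among potential flows \cite{BDX16} and among planar rotational flows \cite{BDX14}. Their recent work \cite{BDX26} gives global uniqueness of potential flows under other boundary conditions. Our starting point is the theorem of Bae and Weng \cite{BW}, which treats axisymmetric perturbations with small swirl in a circular cylinder. Its uniqueness part requires an extra derivative of the entrance data. Perturbations without symmetry were treated by Weng in rectangular cylinders \cite{W14,W19}, where edge singularities can be avoided. Convergent nozzles and concentric cylinders were considered in \cite{XZ,WYZ}.

For the Euler system, the three dimensional theory goes back to Alber \cite{Al}. Weng and Yao \cite{WYao} allow any smooth simply connected cross section, near a constant state and with the mass flux prescribed at both ends. Subsonic flows with large vorticity have been constructed by means of a stream function, hence in the plane or under axial symmetry; see \cite{CHWX,WWW}. That a rotational background may give rise to a linear obstruction is remarked in \cite{AV}. To our knowledge, the structural stability of subsonic nozzle flows with large vorticity under general three dimensional perturbations has not been established before. We give a necessary and sufficient condition for it, under the boundary conditions of \cite{BW}.

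\medskip
Let $D\subset\mathbb R^2$ be a bounded connected open set with $C^\infty$ boundary, and set
\[
\N=(0,L)\times D,\quad \Ga_0=\{0\}\times\overline D,\quad \Ga_L=\{L\}\times\overline D,\quad \Ga_w=[0,L]\times\p D .
\]
Points are written as $(x,y)$ with $y=(y_2,y_3)\in D$, and vectors as $\bu=(u_1,\bu')$. The operators $\na'$ and $\dv'$ act in $y$, and $\bn$ is the outer unit normal of $\Ga_w$.

\begin{definition}
A \emph{background solution} is a solution $\bar U=(\bar\rho,\ub,\bar S,\bar\Phi)\in C^\infty(\Nb)$ of \eqref{EP}, for some $b=\bar b$, such that
\[
\bar\rho>0,\quad \bar u_1>0,\quad |\ub|<\bar c\quad\text{in }\Nb,\qquad \ub\cdot\bn=\p_\bn\bar\Phi=0\quad\text{on }\Ga_w .
\]
\end{definition}

Fix $0<\al<\beta<1$. We denote the norms of $C^0$, $C^\mu$ and $C^{k,\mu}$ by $\|\cdot\|_0$, $\|\cdot\|_\mu$ and $\|\cdot\|_{k,\mu}$. They are taken over $\Nb$, or over the face on which the function is given. With $\N_t=(0,L-t)\times D$ and $0<\mu<\beta$, let $\X_\mu$ be the space of functions with finite norm
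\[
\|f\|_{\X_\mu}=\|f\|_\beta+\sup_{0<t<L}\Big(t^{1-\beta}\|\na f\|_{0,\N_t}+t^{1+\mu-\beta}[\na f]_{\mu,\N_t}\Big),
\]
and put $\X=\X_\al$. Each $\X_\mu$ is an algebra, and $C^{1,\mu}(\Nb)\subset\X_\mu\subset C^\beta(\Nb)$.

\begin{problem}[Main problem]\label{prob}
Let $b\in C^\al(\Nb)$, $(S_{en},\mathcal B_{en},{\bf v}_{en})\in C^{1,\al}(\Ga_0)$, $\Phi_{bd}\in C^{1,\al}(\Ga_0\cup\Ga_L)$ and $p_{ex}\in C^\beta(\Ga_L)$ be given, with
\[
{\bf v}_{en}\cdot\bn=0\ \text{ on }\p\Ga_0,\qquad \p_\bn\Phi_{bd}=0\ \text{ on }\p\Ga_0\cup\p\Ga_L .
\]
Find $(\rho,\bu,S)\in C^0(\Nb)\cap C^1(\N)$ with $\rho>0$, and $\Phi\in C^1(\Nb)\cap C^2(\N)$, which solve \eqref{EP} and satisfy
\[
\begin{aligned}
(S,\mathcal B,\bu')&=(S_{en},\mathcal B_{en},{\bf v}_{en})&&\text{on }\Ga_0,&\qquad \Phi&=\Phi_{bd}&&\text{on }\Ga_0\cup\Ga_L,\\
\bu\cdot\bn&=\p_\bn\Phi=0&&\text{on }\Ga_w,& p&=p_{ex}&&\text{on }\Ga_L .
\end{aligned}
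\]
\end{problem}

The distance of the data from those of $\bar U$ is measured by
\[
\sigma=\|b-\bar b\|_0+\|(S_{en},\mathcal B_{en},{\bf v}_{en})-(\bar S,\bar{\mathcal B},\ub')\|_{1,\al}+\|\Phi_{bd}-\bar\Phi\|_{1,\al}+\|p_{ex}-\bar p\|_\beta .
\]
We call $\bar U$ \emph{structurally stable} if there are $\sigma_1,C>0$ such that, whenever $\sigma\le\sigma_1$, Problem \ref{prob} has a solution with
\begin{equation}\label{est}
\|(\rho,\bu)-(\bar\rho,\ub)\|_\X+\|(S,\Phi)-(\bar S,\bar\Phi)\|_{1,\al}\le C\sigma .
\end{equation}

To linearize at $\bar U$, let $(\bw,\dot K,\dot s,\Psi)$ be the variation of $(\bu,K,s,\Phi)$, and set
\begin{equation}\label{dots}
\dot h=\dot K+\Psi-\ub\cdot\bw,\qquad \dot\rho=\frac{\bar\rho}{\bar c^2}\dot h-\frac{\gamma\bar\rho}{\gamma-1}\dot s,\qquad \dot p=\bar\rho(\dot h-\bar h\dot s).
\end{equation}
The homogeneous linearized problem consists of
\begin{equation}\label{lin1}
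\begin{cases}
\dv(\bar\rho\bw+\dot\rho\ub)=0,\\
(\curl\bw)\times\ub+(\curl\ub)\times\bw+\na\dot K=\bar h\na\dot s+\dot h\na\bar s,\\
\ub\cdot\na\dot K+\bw\cdot\na\bar K=\ub\cdot\na\dot s+\bw\cdot\na\bar s=0,\\
(\dot K,\dot s,\bw')=0\ \text{ on }\Ga_0,\qquad \bw\cdot\bn=0\ \text{ on }\Ga_w,
\end{cases}
\end{equation}
\begin{equation}\label{lin2}
\Delta\Psi=\dot\rho,\qquad \Psi=0\ \text{ on }\Ga_0\cup\Ga_L,\qquad \p_\bn\Psi=0\ \text{ on }\Ga_w,
\end{equation}
and the exit condition $\dot p=0$ on $\Ga_L$. We call $\bar U$ \emph{nondegenerate} if zero is the only solution with $\bw\in\X$ and $\dot K,\dot s,\Psi\in C^{1,\al}(\Nb)$.

\begin{theorem}\label{main}
For every background solution $\bar U$, the solutions of the homogeneous linearized problem form a finite dimensional space, and
\[
\bar U\text{ is structurally stable}\iff\bar U\text{ is nondegenerate}.
\]
In that case there is $\delta>0$ such that, for $\sigma\le\sigma_1$, Problem \ref{prob} has exactly one solution with $\|\bu-\ub\|_\X\le\delta$. The constants $\sigma_1,\delta,C$ depend only on $(\bar U,\N,\gamma,A,c_v,\al,\beta)$.
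\end{theorem}

Let $(r,\theta)$ be polar coordinates in $y$. When $D$ is a disc or an annulus centered at the origin, a background solution is called \emph{columnar} if $\ub=U(r)\eo+r\Omega(r){\bf e}_\theta$ and $\bar\rho,\bar S,\bar\Phi$ depend only on $r$. Such a solution is defined for every $L$.

\begin{theorem}\label{classes}
The following background solutions are nondegenerate, and hence structurally stable.
\begin{enumerate}[\rm(a)]
\item Every one dimensional solution $\bar U=\bar U(x)$ with $\ub'=0$, for all $D$ and $L$.
\item Every shear flow $\ub=U(y)\eo$ with constant $\bar\rho,\bar S,\bar\Phi$, for all $D$ and $L$.
\item The restriction to $(0,L)\times D$ of any background solution in $(0,L_0)\times D$, for all sufficiently small $L$.
\item Every columnar solution, for all $L$ outside a set which is finite in each bounded interval.
\end{enumerate}
\end{theorem}

One might hope that every background solution is stable. This is false.

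\begin{theorem}\label{counter}
Let $D$ be the unit disc, and let $\rho_0>0$ be a smooth nonconstant radial function on $\overline D$. Denote the mean over $D$ by $\langle\cdot\rangle$, and fix $p_0>0$ such that $1-(\gamma p_0)^{-1}>\langle\rho_0\rangle^2/\langle\rho_0^2\rangle$. Then for every sufficiently large $L$ there is $M>0$ such that the columnar solution
\begin{equation}\label{ex}
\bar\rho=\bar b=M\rho_0,\qquad \ub=\bar\rho^{-1/2}\eo,\qquad \bar p=p_0,\qquad\bar\Phi=0
\end{equation}
is not structurally stable.
\end{theorem}

Thus the exceptional set in (d) can be nonempty, and (b) does not extend to shear flows with variable entropy and doping.

\begin{remark}
The data of \cite[Theorem 1.5]{BW} with H\"older exponent $\beta$ are admissible in Problem \ref{prob} for every $\al<\beta$, and they give axisymmetric solutions by uniqueness. Part (a) removes from that theorem the axial symmetry, the restriction to a circular section, and the extra $C^{2,\al}$ hypothesis for uniqueness. The norms are not the same: ours have a weight at the exit, and those of \cite{BW} have a weight along the wall. Some weight is necessary. Indeed, a solution in $C^1(\Nb)$ satisfies $\p_\bn p=\rho k|\bu'|^2$ on $\Ga_w$, where $k$ is the curvature of $\p D$. This fails for axisymmetric flows without swirl if $p_{ex}'(1)\neq0$.
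\end{remark}

\begin{remark}
All smooth profiles $U>0$ and $\Omega$ occur in (d) with constant doping $b_0$ and constant entropy $s_0$. Take $G(r)$ with $G'=r\Omega^2$, put $\bar h=\bar\Phi+G$, and solve $\Delta\bar\Phi=H(s_0,\bar\Phi+G)-b_0$ with the Neumann condition. If $H(s_0,h_0)=b_0$, then $h_0-\max G$ and $h_0-\min G$ are a subsolution and a supersolution, and the resulting flow is subsonic once $h_0$ is large. In particular, the ratio of swirl to axial velocity is unrestricted.
\end{remark}

The main difficulty is that, at a rotational background, the variation of the vorticity is of the same order as $\na\bw$ and has a coefficient that is not small. Without a stream function it cannot be treated as a lower order term. It is, however, obtained by integration along streamlines, so it is small in a norm with weight $e^{-\la x}$. This weight commutes with the elliptic solution operator up to a smoothing operator. These two facts give the Fredholm property and drive the nonlinear iteration.

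Several ingredients come from earlier work. The decomposition of the velocity is the classical one of Clebsch and Weber \cite{Web}, and Constantin \cite{Co} showed that it loses no derivative in H\"older spaces. Inequalities in two norms, as in Proposition \ref{key}, go back to \cite{ITM}. The cancellation used for Theorem \ref{classes}(a),(b) is that of \cite{BDX16}. The passage from linear unsolvability to the failure of a stability estimate is also used in \cite{WYang}, for transonic spiral Euler flows with an oblique exit condition.

In \S\ref{sec2} we reformulate Problem \ref{prob}. The transport and elliptic problems that arise are studied in \S\ref{sec3}, and the three theorems are proved in \S\ref{sec4}.

\section{Clebsch--Weber decomposition for flows without symmetry}\label{sec2}

For $0<\mu<1$ set
\[
\Hh_\mu=\{\bw\in C^\mu(\Nb,\mathbb R^3):\bw\cdot\bn=0\text{ on }\Ga_w\},\qquad \mathcal I(\delta)=\{\bw\in\Hh_\al:\|\bw\|_\X\le\delta\}.
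\]
Let $\bu=\ub+\bw$ with $\bw\in\mathcal I(\delta_0)$, where $\delta_0$ is so small that $u_1\ge\frac12\min\bar u_1$. Define $\Theta(x,y)=(x,Z(x,y))$ by
\[
\p_xZ=(\bu'/u_1)(x,Z),\qquad Z(0,y)=y .
\]
The field $\bu'/u_1$ is tangent to $\p D$. Its $C^{1,\al}(\overline D)$ norm on the section at $x$ is at most $C(L-x)^{\beta-\al-1}$, which is integrable. By Gronwall's inequality, the maps $Z(x,\cdot)$ are diffeomorphisms of $\overline D$, bounded in $C^{1,\al}$ together with their inverses. Moreover $\p_xZ\in C^\beta$ and $|\p_x\na'Z|\le C(L-x)^{\beta-1}$. Hence $\Theta$ is a diffeomorphism of $\Nb$, and
\begin{equation}\label{Theta}
\|\Theta\|_{1,\al}+\|\Theta^{-1}\|_{1,\al}\le C .
\end{equation}

\begin{lemma}\label{grad}
Let $\bz\in C^0(\Nb,\mathbb R^3)$, and suppose that its distributional curl is continuous in $\N$. If $(\curl\bz)\times\bu=0$ in $\N$ and $\bz'=0$ on $\Ga_0$, then $\bz=\na\phi$ for some $\phi\in C^1(\Nb)$ vanishing on $\Ga_0$.
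\end{lemma}

\begin{proof}
Regard $\bz$ as a one-form, and let $(\tilde z_1,\tilde z_2,\tilde z_3)$ be its pullback by $\Theta$. By mollification, this pullback commutes with the exterior derivative. Since $\p_x\Theta$ is parallel to $\bu$, the hypothesis gives $\p_x\tilde z_j=\p_{y_j}\tilde z_1$ in distributions for $j=2,3$. Also $\tilde z_j=0$ at $x=0$. Therefore $\tilde\phi=\int_0^x\tilde z_1$ satisfies $\na\tilde\phi=\tilde\bz$, and we take $\phi=\tilde\phi\circ\Theta^{-1}$.
\end{proof}

We introduce the vector of transported quantities $\bq=(K,s,v_2,v_3,Y_2,Y_3,\tau,\zeta)$, determined by
\begin{equation}\label{labels}
\bu\cdot\na\bq=(0,\dots,0,1,h),\qquad \bq|_{\Ga_0}=\Big(\mathcal B_{en}-\Phi_{bd},\ \frac{S_{en}}{\gamma c_v},\ {\bf v}_{en},\ y,\ 0,\ 0\Big),
\end{equation}
where $h=K+\Phi-\frac12|\bu|^2$. Group its components in pairs,
\[
(f_i,g_i)_{i=1}^4=(-\tau,K),\ (\zeta,s),\ (v_2,Y_2),\ (v_3,Y_3),\qquad\text{and set}\quad\bW=\sum_if_i\na g_i .
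\]
If $\bq\in C^{1,\al}(\Nb)$, then $\curl\bW=\sum\na f_i\times\na g_i$. Consequently $\bW'={\bf v}_{en}$ on $\Ga_0$, and
\begin{equation}\label{weber}
(\curl\bW)\times\bu=\sum_i\big((\bu\cdot\na f_i)\na g_i-(\bu\cdot\na g_i)\na f_i\big)=-\na K+h\na s .
\end{equation}
By Lemma \ref{grad}, the second equation of \eqref{EP2} and the condition $\bu'={\bf v}_{en}$ hold if and only if $\bu=\bW+\na\varphi$ with $\varphi=0$ on $\Ga_0$. This applies in particular to $\bar U$, for which $\bar\bq$ is smooth.

Put $\hat\bq=\bq-\bar\bq$, $\Psi=\Phi-\bar\Phi$, $\rho=H(s,h)$ and $a=\bar\rho(I-\bar c^{-2}\ub\otimes\ub)$. The matrix $a$ is positive definite, and $a\bn=\bar\rho\bn$ on $\Ga_w$. Define $\bd=(\bE,\bF,m)$ by
\begin{equation}\label{data}
\bE=\sum_i(\hat f_i\na g_i-\hat g_i\na\bar f_i),\qquad \bF=a\bw-\rho\bu+\bar\rho\ub,\qquad m=\ub\cdot\bw+h-\mathfrak h(p_{ex},s).
\end{equation}
We have $\bW-\bar\bW=\bE+\na\sum\bar f_i\hat g_i$, and $\sum\bar f_i\hat g_i=0$ on $\Ga_0$. Hence Problem \ref{prob} is equivalent to \eqref{labels} together with
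\begin{gather}
\Delta\Phi=H\big(s,K+\Phi-\tfrac12|\bu|^2\big)-b,\qquad \Phi=\Phi_{bd}\text{ on }\Ga_0\cup\Ga_L,\qquad\p_\bn\Phi=0\text{ on }\Ga_w,\label{poisson}\\
\bw=\bE+\na\phi,\quad\dv(a\bw-\bF)=0,\quad\phi|_{\Ga_0}=0,\quad\bw\cdot\bn|_{\Ga_w}=0,\quad\ub\cdot\bw|_{\Ga_L}=m.\label{ell}
\end{gather}

Note that $\bE'={\bf v}_{en}-\ub'$ on $\Ga_0$ and $\bF\cdot\bn=0$ on $\Ga_w$. Taylor's formula gives
\begin{equation}\label{taylor}
\bF=-\Big(\frac{\bar\rho}{\bar c^2}(\hat K+\Psi)-\frac{\gamma\bar\rho}{\gamma-1}\hat s\Big)\ub+Q_1,\qquad
m=\hat K+\Psi-\bar h\hat s+Q_2+\mathfrak h(\bar p,s)-\mathfrak h(p_{ex},s).
\end{equation}
Here $Q_1,Q_2$ are smooth functions of position and of $(\bw,\hat K,\hat s,\Psi)$, and they vanish to second order in the latter variables. Thus $\bw$ does not appear in the linear part of $\bd$.

\section{Linear problems associated with (\ref{labels}), (\ref{poisson}) and (\ref{ell})}\label{sec3}

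For $\la\ge1$ we write $\chi=e^{-\la x}$ and $\epsilon_\la=\la^{\al-\beta}$. Constants denoted by $C$ are independent of $\la$, while $C_\la$ may depend on it.

\subsection{Transport equation in weighted norms}

Define $\T_\bu f$ by $(\T_\bu f)\circ\Theta=\int_0^x(f/u_1)\circ\Theta$. It is the solution of $\bu\cdot\na\T_\bu f=f$ which vanishes on $\Ga_0$. Clearly $\|\T_\bu f\|_0\le C\|f\|_0$.

\begin{lemma}\label{transport}
For $\bw\in\mathcal I(\delta_0)$ and $\mu\in\{\al/2,\al\}$,
\begin{align}
\|\chi\T_\bu f\|_\mu&\le C\epsilon_\la\|\chi f\|_\mu,\label{T1}\\
\|\chi\T_\bu f\|_{1,\al}&\le C\epsilon_\la\|\chi f\|_\X+C_\la\|f\|_\al,\label{T2}\\
\|\T_\bu f-\T_{\ub}f\|_0&\le C\|\bw\|_0^\al\|f\|_\al.\label{T3}
\end{align}
\end{lemma}

\begin{proof}
Put $F=(\chi f/u_1)\circ\Theta$. Then
\[
G:=(\chi\T_\bu f)\circ\Theta=\int_0^xe^{-\la(x-x')}F(x',y)\,dx',\qquad\p_xG=F-\la G .
\]
By \eqref{Theta} it suffices to estimate $G$. We have $|G|+[G(x,\cdot)]_\mu\le C\la^{-1}\|F\|_\mu$ and $|\p_xG|\le2\|F\|_0$. Hence $\|G\|_\mu\le C\la^{\mu-1}\|F\|_\mu$, which gives \eqref{T1}.

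For \eqref{T2}, normalize $\|\chi f\|_\X=1$. Then $|\na'F|\le C(L-x)^{\beta-1}$ and $[\na'F(x,\cdot)]_\al\le C(L-x)^{\beta-\al-1}$. Using $L-x'\ge x-x'$ in the integral, we obtain
\[
|\na'G|\le C\la^{-\beta},\qquad[\na'G(x,\cdot)]_\al\le C\la^{\al-\beta}.
\]
Since $\p_x\na'G=\na'F-\la\na'G$, the increment of $\na'G$ over an $x$-interval of length $d$ is at most
\[
C\min\{\la^{-\beta},\,d^\beta+\la^{1-\beta}d\}\le C\la^{\al-\beta}d^\al .
\]
Finally, $\|G\|_\al+\|\p_xG\|_\al\le C_\la\|f\|_\al$. This proves \eqref{T2}.

The streamlines of $\bu$ and $\ub$ through the same point stay within $C\|\bw\|_0$ of each other, by Gronwall's inequality. This gives \eqref{T3}.
\end{proof}

Let $\|\cdot\|$ denote the norm of $L^2(\N)$ and $\|\cdot\|_{\Ga_L}$ that of $L^2(\Ga_L)$. The same integral formula and Young's inequality give
\begin{equation}\label{T4}
\la\|\chi\T_{\ub}f\|+\la^{1/2}\|\chi\T_{\ub}f\|_{\Ga_L}\le C\|\chi f\| .
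\end{equation}

\subsection{Elliptic problem with an oblique exit condition}

We call $\bd=(\bE,\bF,m)$ \emph{admissible} if $\bE\cdot\bn=0$ on $\p\Ga_0$ and $\bF\cdot\bn=0$ on $\Ga_w$. For $0<\mu<\beta$ define
\[
\tn{\bd}_\mu=\inf_{\bE=\bE_0+\na\vartheta}\big(\|\bE_0\|_{1,\mu}+\|\vartheta\|_{1,\mu}\big)+\|\bE'\|_{1,\mu,\Ga_0}+\|\bF\|_{\X_\mu}+\|m\|_{\beta}.
\]
The next lemma controls the first term when $\bE$ has the form in \eqref{data}.

\begin{lemma}\label{fg}
If $f,g\in C^{1,\al}(\Nb)$, then $f\na g=\bE_0+\na\vartheta$ with $\|\bE_0\|_{1,\al}+\|\vartheta\|_{1,\al}\le C\|f\|_{1,\al}\|g\|_{1,\al}$.
\end{lemma}

\begin{proof}
Extend $f$ and $g$ to $C^{1,\al}$ functions supported in a fixed ball. Let ${\bf V}\in C^{2,\al}_{loc}$ be the Newtonian potential with $-\Delta{\bf V}=f\na g$. Then $\curl{\bf V}$ is the potential of $\na f\times\na g\in C^\al$, so it also belongs to $C^{2,\al}_{loc}$. Take $\bE_0=\curl\curl{\bf V}$ and $\vartheta=-\dv{\bf V}$.
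\end{proof}

\begin{proposition}\label{elliptic}
Let $0<\mu<1$, let $\bd\in C^\mu$ be admissible, and let $f\in L^\infty(\N)$. There is a unique $\phi\in C^{1,\mu}(\Nb)$ vanishing on $\Ga_0$ such that $\bz=\bE+\na\phi$ satisfies
\begin{equation}\label{ellf}
\dv(a\bz-\bF)=f\ \text{ in distributions},\qquad\bz\cdot\bn=0\ \text{ on }\Ga_w,\qquad\ub\cdot\bz=m\ \text{ on }\Ga_L .
\end{equation}
It satisfies $\|\phi\|_{1,\mu}\le C(\|\bd\|_\mu+\|f\|_0)$. If $\mu<\beta$, then also
\begin{equation}\label{high}
\|\bz\|_{\X_\mu}\le C(\tn{\bd}_\mu+\|f\|_\mu)
\end{equation}
whenever the right side is finite.
\end{proposition}

\begin{proof}
\textbf{1. Weak solutions.} Introduce the antisymmetric matrix $J=(\bar\rho/\bar u_1)(\eo\otimes\ub-\ub\otimes\eo)$. Put $\tilde a=a+J$, and define the smooth field ${\bf j}$ by $\dv(J\na\phi)={\bf j}\cdot\na\phi$. Then
\[
\tilde a\bn=\tilde a^T\bn=\bar\rho\bn\ \text{ on }\Ga_w,\qquad\eo\cdot\tilde a\na\phi=\kappa\,\ub\cdot\na\phi,\qquad\kappa=\bar\rho\Big(\frac1{\bar u_1}-\frac{\bar u_1}{\bar c^2}\Big)>0 .
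\]
The oblique condition has thus become conormal. For $\phi\in C^1(\Nb)$, \eqref{ellf} is equivalent to
\begin{equation}\label{weak}
\int_\N(\tilde a\na\phi+a\bE-\bF)\cdot\na\eta+({\bf j}\cdot\na\phi+f)\eta=\int_{\Ga_L}\big(\kappa(m-\ub\cdot\bE)+(a\bE-\bF)\cdot\eo\big)\eta
\end{equation}
for all $\eta\in H^1(\N)$ vanishing on $\Ga_0$.

The principal part is coercive and there is no term of order zero. The proof of the weak maximum principle \cite[Theorem 8.1]{GT} needs only the Sobolev inequality for the test functions, which holds since they vanish on $\Ga_0$. So the homogeneous problem has only the zero solution. By the Fredholm alternative, \eqref{weak} has a unique $H^1$ solution, bounded by the data.

\smallskip
\textbf{2. The $C^{1,\mu}$ estimate.} Choose $\phi_1$ with $\p_\bn\phi_1=-\bE\cdot\bn$ on $\Ga_w$ and $\|\phi_1\|_{1,\mu}\le C\|\bE\|_\mu$. Then $\phi_2=\phi-\phi_1$ is a weak solution of
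\begin{equation}\label{reduced}
\dv(a\na\phi_2-\bG)=f,\quad\phi_2|_{\Ga_0}=\phi_0,\quad\p_\bn\phi_2|_{\Ga_w}=0,\quad\ub\cdot\na\phi_2|_{\Ga_L}=m_2,
\end{equation}
with $\bG=\bF-a(\bE+\na\phi_1)$, $\phi_0=-\phi_1|_{\Ga_0}$ and $m_2=m-\ub\cdot(\bE+\na\phi_1)$. Admissibility gives $\bG\cdot\bn=0$ on $\Ga_w$ and $\p_\bn\phi_0=0$ on $\p\Ga_0$.

Near $\Ga_w$, use as coordinates $x$, arclength on $\p D$, and the distance $\nu$ to $\p D$. In the weak formulation, the mixed coefficients (those with exactly one index $\nu$) and the $\nu$-component of $\bG$ vanish at $\nu=0$. Extend these and the $\nu$-component of ${\bf j}$ oddly in $\nu$, and extend everything else evenly. The extended principal coefficients are Lipschitz. The extensions of $\bG$ and $m_2$ are $C^\mu$, and that of $\phi_0$ is $C^{1,\mu}$. The even extension of $\phi_2$ is a weak solution, and the edges have disappeared.

We now use the local Schauder theory in divergence form. For $C^\mu$ principal coefficients, bounded lower order coefficients and right side in $\dv C^\mu+L^\infty$, an $H^1$ solution is $C^{1,\mu}$, with the corresponding estimate, in the interior and up to a flat boundary carrying $C^{1,\mu}$ Dirichlet data or $C^\mu$ conormal data; see \cite[\S8.11]{GT} and \cite[Chapter 5]{Li}. We obtain
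\begin{equation}\label{low}
\|\phi_2\|_{1,\mu}\le C(\|\bG\|_\mu+\|f\|_0+\|\phi_0\|_{1,\mu}+\|m_2\|_\mu).
\end{equation}

\textbf{3. Proof of \eqref{high}.} Normalize $\tn{\bd}_\mu+\|f\|_\mu=1$, and write $\bz=\bE_0+\na(\phi+\vartheta)$. On $\Ga_0$ we have $\na'\vartheta=\bE'-\bE_0'$, so $\vartheta|_{\Ga_0}$ is bounded in $C^{2,\mu}$. This time choose $\phi_1$, bounded in $C^{2,\mu}(\Nb)$, with $\p_\bn\phi_1=-\bE_0\cdot\bn$. Then $\phi_2=\phi+\vartheta-\phi_1$ solves a problem \eqref{reduced} with the same compatibility conditions. Its data $\bG,\phi_0,m_2$ are bounded in $\X_\mu$, $C^{2,\mu}$ and $C^\beta$, respectively. By \eqref{low} with exponent $\beta$, we have $\|\phi_2\|_{1,\beta}\le C$.

Away from $\Ga_L$, the reflected equation has Lipschitz coefficients and a bounded right side. Hence $\phi_2\in W^{2,2}_{loc}$ up to $x=0$ \cite[Theorems 8.8, 8.12]{GT}. Move the first order terms to the right side before reflecting. The extension of $\phi_2$ then satisfies $a^{ij}\p_{ij}\phi_2=\tilde f$ almost everywhere, where $\tilde f$ is even in $\nu$ and
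\[
|\tilde f|\le Ct^{\beta-1},\qquad[\tilde f]_\mu\le Ct^{\beta-1-\mu}\qquad\text{on }\{x\le L-t\}.
\]
The even extension of $\phi_0$ is $C^{2,\mu}$, so $\phi_2$ is $C^{2,\mu}$ for $x<L$ \cite[Theorem 9.19]{GT}.

Around a point at distance $t$ from $\Ga_L$, take a ball of radius comparable to $t$ (a half ball near $\Ga_0$). There $\phi_2$ differs from its first order Taylor polynomial by $O(t^{1+\beta})$. The Schauder estimate applied to this difference gives $|\na^2\phi_2|\le Ct^{\beta-1}$ and $[\na^2\phi_2]_\mu\le Ct^{\beta-1-\mu}$ on a smaller ball. Thus $\|\na\phi_2\|_{\X_\mu}\le C$.
\end{proof}

For $f=0$ we write $\bz=P\bd$. By uniqueness,
\begin{equation}\label{gauge}
P(\na\vartheta,0,0)=0\qquad\text{if }\vartheta\in C^{1,\mu}(\Nb)\text{ and }\vartheta|_{\Ga_0}=0 .
\end{equation}

\begin{lemma}\label{comm}
For $0<\mu<\beta$ and admissible $\bd\in C^\mu$, we have $\|\chi P\bd-P(\chi\bd)\|_{\X_\mu}\le C_\la\|\bd\|_\mu$.
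\end{lemma}

\begin{proof}
Let $\bz=P\bd=\bE+\na\phi$. Then $\chi\bz=\chi\bE-\phi\na\chi+\na(\chi\phi)$ and $\dv(a\chi\bz-\chi\bF)=\na\chi\cdot(a\bz-\bF)$. Hence $\chi\bz-P(\chi\bd)$ solves \eqref{ellf} with data $(-\phi\na\chi,0,0)$ and source $\na\chi\cdot(a\bz-\bF)\in C^\mu$. The field $\phi\na\chi$ is $C^{1,\mu}$ and parallel to $\eo$, so \eqref{high} applies.
\end{proof}

\subsection{Poisson equation}

Consider $\Delta\Psi-\bar\rho\bar c^{-2}\Psi=\dv\bG+f$ with $\bG\cdot\bn=0$ on $\Ga_w$. Prescribe $\p_\bn\Psi=0$ on $\Ga_w$ and $\Psi=\Psi_{bd}$ on $\Ga_0\cup\Ga_L$, where $\p_\bn\Psi_{bd}=0$ on the edges. The Lax--Milgram theorem and the reflection used above give a unique solution, with
\begin{equation}\label{P1}
\|\Psi\|_{1,\al}\le C(\|\bG\|_\al+\|f\|_0+\|\Psi_{bd}\|_{1,\al}).
\end{equation}

\section{Proof of the main theorems}\label{sec4}

\subsection{Proof of Theorem \ref{main}}

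\subsubsection{Step 1: The iteration mapping}

Let $\sigma\le\delta\le\delta_0$ be small and $\bw\in\mathcal I(\delta)$. Denote by ${\bf e}_\zeta$ the last unit vector of $\mathbb R^8$. With $Y=(Y_2,Y_3)$, the equations \eqref{labels} read
\begin{equation}\label{qhat}
\hat\bq=(\hat\bq|_{\Ga_0})\circ Y+\T_\bu\Big(-\bw\cdot\na\bar\bq+\big(\hat K+\Psi-\ub\cdot\bw-\tfrac12|\bw|^2\big){\bf e}_\zeta\Big).
\end{equation}
This determines the first seven components of $\bq$, and they differ from those of $\bar\bq$ by at most $C(\|\bw\|_0+\sigma)$.

Next we solve \eqref{poisson}. Since $\p_hH=\rho/c^2$, the estimate \eqref{P1} and the contraction principle in $C^0$ give a solution with
\begin{equation}\label{Psi}
\|\Psi\|_{1,\al}\le C(\|\bw\|_0+\sigma).
\end{equation}
It belongs to $C^2(\N)$ because $b\in C^\al$. It is the only solution with $h>0$, because $H$ is increasing in $h$. Finally \eqref{qhat} determines $\zeta$. By Lemma \ref{transport} with $\la=1$,
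\begin{equation}\label{qb}
\|\hat\bq\|_\al\le C(\|\bw\|_\al+\sigma),\qquad\|\hat\bq\|_{1,\al}\le C(\|\bw\|_\X+\sigma).
\end{equation}

The triple $\bd=\bd(\bw)$ in \eqref{data} is admissible, and we set
\[
T\bw=P\bd(\bw).
\]
By \S\ref{sec2}, the solutions of Problem \ref{prob} with $\|\bu-\ub\|_\X\le\delta$ correspond exactly to the fixed points of $T$ in $\mathcal I(\delta)$.

\subsubsection{Step 2: The linearized mapping}

For $\bw\in\Hh_\mu$ and $\Psi\in C^\mu(\Nb)$, define $\dot\bq$ and $\dot\bd[\bw,\Psi]=(\dot\bE,\dot\bF,\dot m)$ by
\begin{gather*}
\dot\bq=\T_{\ub}\big(-\bw\cdot\na\bar\bq+(\dot K+\Psi-\ub\cdot\bw){\bf e}_\zeta\big),\qquad\dot\bE=\sum_i(\dot f_i\na\bar g_i-\dot g_i\na\bar f_i),\\
\dot\bF=-\Big(\frac{\bar\rho}{\bar c^2}(\dot K+\Psi)-\frac{\gamma\bar\rho}{\gamma-1}\dot s\Big)\ub,\qquad\dot m=\dot K-\bar h\dot s .
\end{gather*}
The components $\dot K,\dot s$ do not depend on $\Psi$. Let $\Psi[\bw]$ solve \eqref{lin2} with these $\dot K,\dot s$. By \eqref{P1}, $\|\Psi[\bw]\|_{1,\al}\le C\|\bw\|_0$. Set
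\[
\Ll(\bw,\Psi)=P\dot\bd[\bw,\Psi],\qquad\A\bw=\Ll(\bw,\Psi[\bw]).
\]

\begin{lemma}\label{equiv}
Let $\bw\in\X\cap\Hh_\al$ and $\Psi\in C^{1,\al}(\Nb)$. Then $\bw=\Ll(\bw,\Psi)$ if and only if $(\bw,\dot K,\dot s,\Psi)$ satisfies \eqref{lin1} and $\dot p=\bar\rho\Psi$ on $\Ga_L$.
\end{lemma}

\begin{proof}
By \eqref{T2}, $\dot\bq\in C^{1,\al}(\Nb)$. We have $\dot\bE=0$ on $\Ga_0$ and $\curl\dot\bE=\sum(\na\dot f_i\times\na\bar g_i+\na\bar f_i\times\na\dot g_i)$. The computation in \eqref{weber} gives
\[
(\curl\dot\bE)\times\ub+(\curl\ub)\times\bw=-\na\dot K+\bar h\na\dot s+\dot h\na\bar s .
\]
By Lemma \ref{grad}, the second equation of \eqref{lin1} and the condition $\bw'|_{\Ga_0}=0$ hold if and only if $\bw=\dot\bE+\na\phi$ with $\phi|_{\Ga_0}=0$. It remains to note that $a\bw-\dot\bF=\bar\rho\bw+\dot\rho\ub$ and $\dot m-\ub\cdot\bw=\dot p/\bar\rho-\Psi$.
\end{proof}

\subsubsection{Step 3: Estimates in three norms}

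Write $|\bw|_\X=\|\chi\bw\|_\X$ and $|\bw|_\mu=\|\chi\bw\|_\mu$. For fixed $\la$ these are equivalent to the unweighted norms.

\begin{proposition}\label{key}
There are $\la\ge1$, $\delta_1>0$ and $C_*>0$ with the following properties. Let $\sigma\le\delta\le\delta_1$, let $\bw,\tilde\bw\in\mathcal I(\delta)$, and put $\check\bw=\bw-\tilde\bw$. Then
\begin{gather}
|T\bw|_\X\le\tfrac12|\bw|_\X+C_*(\|\bw\|_\al+\sigma),\qquad\|T\bw\|_\al\le C_*(\|\bw\|_\al+\sigma),\label{K1}\\
|T\bw-T\tilde\bw|_\al\le\tfrac12|\check\bw|_\al+C_*\|\check\bw\|_{\al/2},\label{K2}\\
\|T\bw-T\tilde\bw-\A\check\bw\|_{\al/2}\le C_*\delta^{\al/2}\|\check\bw\|_\al.\label{K3}
\end{gather}
Moreover $\A=\A_0+\A_1$, where, for $\mu\in\{\al/2,\al\}$ and all $\bz\in\Hh_\mu$,
\begin{equation}\label{K4}
|\A_0\bz|_\mu\le\tfrac14|\bz|_\mu,\qquad|\A_0\bz|_\X\le\tfrac14|\bz|_\X+C_*\|\bz\|_\al,\qquad\|\A_1\bz\|_{\X_\mu}\le C_*\|\bz\|_\mu .
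\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} Apply \eqref{T2} to \eqref{qhat}, first to the first seven components and then to $\hat\zeta$. With \eqref{Psi} this gives
\[
\|\chi\hat\bq\|_{1,\al}\le C\epsilon_\la|\bw|_\X+C_\la(\|\bw\|_\al+\sigma).
\]
Apply Lemma \ref{fg} to $\chi\bE=\sum\big((\chi\hat f_i)\na g_i-(\chi\hat g_i)\na\bar f_i\big)$, and use \eqref{taylor} for $\bF$ and $m$. In view of \eqref{Psi} and \eqref{qb},
\[
\tn{\chi\bd}_\al\le C\|\chi\hat\bq\|_{1,\al}+C_\la(\|\bw\|_0+\sigma+\|\bw\|_\X^2),\qquad\|\bd\|_\al\le C(\|\bw\|_\al+\sigma).
\]
The second bound gives the second inequality in \eqref{K1}. By \eqref{high} and Lemma \ref{comm},
\begin{equation}\label{a1}
|T\bw|_\X\le C\tn{\chi\bd}_\al+C_\la\|\bd\|_\al\le(C\epsilon_\la+C_\la\delta)|\bw|_\X+C_\la(\|\bw\|_\al+\sigma).
\end{equation}

\textbf{2.} A check will denote the difference of the quantities associated with $\bw$ and $\tilde\bw$. Subtracting the equations \eqref{labels}, we find
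\begin{equation}\label{qcheck}
\check\bq=\T_\bu\Big(-\check\bw\cdot\na\tilde\bq+\big(\check K+\check\Psi-\tfrac12(\bu+\tilde\bu)\cdot\check\bw\big){\bf e}_\zeta\Big).
\end{equation}
In particular $\|(\check K,\check s)\|_0\le C\|\check\bw\|_0$. Subtracting the equations \eqref{poisson} and using \eqref{P1}, we get $\|\check\Psi\|_{1,\al}\le C\|\check\bw\|_0$. Since $\na\tilde\bq$ is bounded in $C^\al$, \eqref{T1} yields
\[
\|\chi\check\bq\|_\al\le C\epsilon_\la|\check\bw|_\al+C_\la\|\check\bw\|_0,\qquad\|\check\bq\|_\mu\le C\|\check\bw\|_\mu\quad(\mu=\al/2,\ \al).
\]
Now
\[
\bE-\tilde\bE=\bE^*+\na\sum_i(\tilde f_i-\bar f_i)\check g_i,\qquad\bE^*:=\sum_i(\check f_i\na g_i-\check g_i\na\tilde f_i),
\]
and $\check\bq=0$ on $\Ga_0$. By \eqref{gauge}, $T\bw-T\tilde\bw=P\bd^*$ with the admissible triple $\bd^*=(\bE^*,\check\bF,\check m)$. No derivative of a difference occurs in $\bd^*$. Hence \eqref{taylor} gives
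\[
\|\chi\bd^*\|_\al\le(C\epsilon_\la+C_\la\delta)|\check\bw|_\al+C_\la\|\check\bw\|_0,\qquad\|\bd^*\|_\mu\le C\|\check\bw\|_\mu .
\]
Use Lemma \ref{comm} with exponent $\al/2$, together with $\X_{\al/2}\subset C^\al$. We obtain
\begin{equation}\label{a2}
|T\bw-T\tilde\bw|_\al\le(C\epsilon_\la+C_\la\delta)|\check\bw|_\al+C_\la\|\check\bw\|_{\al/2}.
\end{equation}

\textbf{3.} Let $\dot\bq$ and $\dot\bd$ be associated with $(\check\bw,\Psi[\check\bw])$. Compare \eqref{qcheck} with the definition of $\dot\bq$, using \eqref{T3} and $\|\na\tilde\bq-\na\bar\bq\|_0\le C\delta$. Treating the first seven components, then the potential by \eqref{P1}, and then $\zeta$, we get
\[
\|\check\bq-\dot\bq\|_0+\|\check\Psi-\Psi[\check\bw]\|_0\le C\delta^\al\|\check\bw\|_\al .
\]
Since $\Psi[\check\bw]=0$ on $\Ga_L$, it follows from \eqref{taylor} that $\|\bd^*-\dot\bd\|_0\le C\delta^\al\|\check\bw\|_\al$. Both triples are bounded in $C^\al$ by $C\|\check\bw\|_\al$. Interpolation gives $\|\bd^*-\dot\bd\|_{\al/2}\le C\delta^{\al/2}\|\check\bw\|_\al$, and \eqref{K3} follows from Proposition \ref{elliptic}.

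\smallskip
\textbf{4.} Define
\[
\A_0\bz=\chi^{-1}P\big(\chi\dot\bd[\bz,0]\big),\qquad\A_1\bz=\big(\Ll(\bz,0)-\A_0\bz\big)+\Ll(0,\Psi[\bz]).
\]
The triple $\dot\bd[\bz,0]$ is a linear function of $\dot\bq$ with smooth coefficients. So \eqref{T1}, \eqref{T2} and Proposition \ref{elliptic} give
\begin{equation}\label{a3}
|\A_0\bz|_\mu\le C\epsilon_\la|\bz|_\mu,\qquad|\A_0\bz|_\X\le C\epsilon_\la|\bz|_\X+C_\la\|\bz\|_\al .
\end{equation}
The first term of $\A_1$ is bounded from $\Hh_\mu$ to $\X_\mu$ by Lemma \ref{comm}. The second is bounded by \eqref{high}, since $\|\dot\bd[0,\Psi[\bz]]\|_{1,\al}\le C\|\bz\|_0$.

Finally, fix $\la$ so that $C\epsilon_\la\le\frac14$ in \eqref{a1}, \eqref{a2} and \eqref{a3}. Then fix $\delta_1$ so that $C_\la\delta_1\le\frac14$.
\end{proof}

From now on $\la$ is fixed, and constants may depend on it. The inclusion $\X_\mu\subset C^\al$ is compact. By \eqref{K4}, $I-\A$ is therefore a Fredholm operator of index zero on $\Hh_{\al/2}$ and on $\Hh_\al$.

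If $\bw=\A\bw$ in $\Hh_{\al/2}$, then $\bw=\sum_{j\ge0}\A_0^j\A_1\bw$. Since $\A_1\bw\in\Hh_\al$, the series converges in $\Hh_\al$. Hence $\A_1\bw\in\X$, and the series converges in $\X$ by the first two inequalities in \eqref{K4}. Using \eqref{K4} once more, and interpolating,
\begin{equation}\label{kernel}
\bw=\A\bw\quad\Longrightarrow\quad\|\bw\|_\X\le C\|\bw\|_0 .
\end{equation}
By Lemma \ref{equiv}, $\ker(I-\A)$ is isomorphic to the solution space of the homogeneous linearized problem. This space is thus finite dimensional, and $\bar U$ is nondegenerate exactly when $I-\A$ is invertible on both spaces.

\subsubsection{Step 4: Existence}

Assume that $\bar U$ is nondegenerate, and put $\mathcal G=\A_1(I-\A)^{-1}$. This operator is bounded on $\Hh_{\al/2}$ and from $\Hh_\al$ to $\X$. Define
\[
\widetilde T\bw=T\bw+\mathcal G(T\bw-\bw)=\A_0\bw+(I+\mathcal G)(T\bw-\A\bw).
\]
Since $I+\mathcal G=(I-\A_0)(I-\A)^{-1}$ is injective, $\widetilde T$ and $T$ have the same fixed points.

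Use the first expression with \eqref{K1} and the inequality $\|\bw\|_\al\le\varepsilon|\bw|_\X+C_\varepsilon|\bw|_{\al/2}$. Use the second with \eqref{K4}, with \eqref{K3} for $\tilde\bw=0$, and with $\|T0\|_\al\le C_*\sigma$. We obtain, for a constant $C_1$ independent of $\delta$ and $\sigma$,
\[
|\widetilde T\bw|_\X\le\tfrac34|\bw|_\X+C_1(|\bw|_{\al/2}+\sigma),\qquad|\widetilde T\bw|_{\al/2}\le\tfrac14|\bw|_{\al/2}+C_1(\sigma+\delta^{\al/2}|\bw|_\X).
\]
Let $M_1=4C_1$ and $M_2=4C_1(M_1+1)$. Take $\delta$ with $\delta^{\al/2}M_2\le2$. Then take $\sigma_1\le\delta$ so small that, for $\sigma\le\sigma_1$, the set
\[
\mathcal S=\{\bw\in\Hh_\al:\ |\bw|_{\al/2}\le M_1\sigma,\ \ |\bw|_\X\le M_2\sigma\}
\]
lies in $\mathcal I(\delta)$. The two inequalities show that $\widetilde T(\mathcal S)\subset\mathcal S$. The set $\mathcal S$ is convex and compact in $\Hh_\al$, and $\widetilde T$ is continuous on it by \eqref{K2}. Schauder's theorem gives a fixed point. The corresponding solution satisfies \eqref{est} by \eqref{Psi} and \eqref{qb}.

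\subsubsection{Step 5: Uniqueness}

Let $\bw,\tilde\bw\in\mathcal I(\delta)$ be fixed points of $T$. By \eqref{K2}, the invertibility of $I-\A$, and \eqref{K3},
\[
\|\check\bw\|_\al\le C\|\check\bw\|_{\al/2}\le C\|(I-\A)\check\bw\|_{\al/2}\le C\delta^{\al/2}\|\check\bw\|_\al .
\]
Thus $\check\bw=0$, provided that $\delta$ was chosen small enough in Step 4.

\subsubsection{Step 6: Necessity of nondegeneracy}\label{nec}

Assume that $\bar U$ is structurally stable. We show that the closed subspace $\mathcal R=(I-\A)\Hh_\al$ is all of $\Hh_\al$. Since the index is zero, this implies nondegeneracy.

\smallskip
\textbf{1.} Perturb the data of $\bar U$ by $\varepsilon$ times fixed smooth compatible functions. The difference quotients of the solutions are bounded in the norms of \eqref{est}. Along a sequence $\varepsilon\to0$ they converge in $C^0(\Nb)$ and in $C^1(\overline{\N_t})$ for each $t$, and those of $\Phi$ converge in $C^1(\Nb)$. The limit solves the linearized problem with the corresponding inhomogeneous data.

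Let $\Psi_*$ be smooth with $\p_\bn\Psi_*=0$ on $\Ga_w$. Keep $S_{en}$ and ${\bf v}_{en}$ unchanged, and take
\[
b=\bar b+\varepsilon(\bar\rho\bar c^{-2}\Psi_*-\Delta\Psi_*),\quad\Phi_{bd}=\bar\Phi+\varepsilon\Psi_*,\quad\mathcal B_{en}=\bar{\mathcal B}+\varepsilon\Psi_*,\quad p_{ex}=\bar p+\varepsilon\bar\rho\Psi_* .
\]
The limit satisfies \eqref{lin1}, with $\Psi=\Psi[\bw]+\Psi_*$ and with $\dot p=\bar\rho\Psi$ on $\Ga_L$. By Lemma \ref{equiv}, $\bw-\A\bw=\Ll(0,\Psi_*)$. Thus $\Ll(0,\Psi_*)\in\mathcal R$.

Every $\Psi\in C^{1,\al}(\Nb)$ is a limit in $C^\al$ of such functions $\Psi_*$. To see this, mollify $\Psi$ and compose it with smooth, uniformly Lipschitz maps of $\overline D$ which tend to the identity and are constant along normals near $\p D$. Hence $\Ll(0,\Psi)\in\mathcal R$, and so
\begin{equation}\label{range}
\bw-\Ll(\bw,\Psi)=(I-\A)\bw+\Ll(0,\Psi[\bw]-\Psi)\in\mathcal R\qquad\text{for all }\bw\in\Hh_\al,\ \Psi\in C^{1,\al}(\Nb).
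\end{equation}

\textbf{2.} Let $\phi\in C^{1,\al}(\Nb)$ be the potential in $\Ll(\bw,\Psi)=\dot\bE+\na\phi$. For a constant $M>0$, consider the operator
\[
\mathcal M(\bw,\Psi)=\big(\bw-\Ll(\bw,\Psi),\ \Psi+M\bar c^2\,\T_{\ub}(\phi/\bar\rho)\big)\qquad\text{on }\Hh_\al\times C^\al(\Nb).
\]
By Lemma \ref{comm} and \eqref{T2}, it differs by a compact operator from the invertible operator $(\bw,\Psi)\mapsto(\bw-\A_0\bw-\Ll(0,\Psi),\Psi)$. So it has index zero. Suppose that it is injective for some $M$. Then $\mathcal M(\bw,\Psi)=(\bz,0)$ is solvable for every $\bz\in\Hh_\al$, and the second equation gives $\Psi\in C^{1,\al}(\Nb)$. By \eqref{range}, $\bz\in\mathcal R$, which is what we want.

\smallskip
\textbf{3.} It remains to prove injectivity. Let $\mathcal M(\bw,\Psi)=0$. Then $\dv(\bar\rho\bar c^{-2}\Psi\ub)=-M\phi$. Hence $\phi$ satisfies \eqref{weak} with $f=M\phi$ and with data $(\dot\bE,\dot\bF+\bar\rho\bar c^{-2}\Psi\ub,\dot m)$. These data are bounded pointwise by $C|\dot\bq|$. Take $M=\Lambda^2\ell^2$ with $\Lambda,\ell\ge1$, and put
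\[
\omega=e^{-\ell x},\qquad\mathcal E^2=\|\omega\na\phi\|^2+M\|\omega\phi\|^2 .
\]
The constants below do not depend on $\Lambda$ or $\ell$. We have $\|\omega\phi\|\le\mathcal E/(\Lambda\ell)$ and
\[
\|\omega\phi\|_{\Ga_L}^2\le2\|\omega\phi\|\,\|\p_x(\omega\phi)\|\le C\mathcal E^2/\ell .
\]
By \eqref{T4} with $\ell$ in place of $\la$, $\|\omega\Psi\|\le CM\ell^{-1}\|\omega\phi\|\le C\Lambda\mathcal E$. Also $\|\omega\bw\|\le\mathcal E+C\|\omega\dot\bq\|$. So, for large $\ell$, \eqref{T4} gives
\[
\ell\|\omega\dot\bq\|+\ell^{1/2}\|\omega\dot\bq\|_{\Ga_L}\le C\Lambda\mathcal E .
\]
Choosing $\eta=\omega^2\phi$ in \eqref{weak}, we conclude that
\[
\mathcal E^2\le C\Big(\ell\,\mathcal E\|\omega\phi\|+\mathcal E\|\omega\dot\bq\|+\|\omega\dot\bq\|_{\Ga_L}\|\omega\phi\|_{\Ga_L}\Big)\le C\Big(\frac1\Lambda+\frac\Lambda\ell\Big)\mathcal E^2 .
\]
Take first $\Lambda$ and then $\ell$ large. Then $\mathcal E=0$, so $\Psi=0$ and $\bw=0$. This proves Theorem \ref{main}.\hfill$\Box$

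\subsection{Proof of Theorem \ref{classes}}

\subsubsection{One dimensional flows and shear flows}

In cases (a) and (b), $\bar s$ is constant, $\bar\rho$ and $\bar c$ depend only on $x$, and $\ub=u_0(x)U(y)\eo$ with $U\equiv1$ or $u_0\equiv1$. Consider a solution of the homogeneous linearized problem. Then $\dot s=0$. With $q=\dot K-\ub\cdot\bw$, the second equation of \eqref{lin1} becomes
\[
u_0U\p_x\bw'+\na'q=0,\qquad\p_x(u_0Uw_1+q)+u_0\bw'\cdot\na'U=0 .
\]
Put $\phi=-\int_0^xq/u_0$. The first equation gives $\bw'=\na'\phi/U$, so $\p_\bn\phi=0$ on $\Ga_w$. The second gives $w_1=\phi_x$ if $U\equiv1$, and $U\p_xw_1=\phi_{xx}-\na'\phi\cdot\na'U/U$ if $u_0\equiv1$. In both cases the continuity equation, divided by $U$, takes the form
\[
\dv\big(\bar\rho U^{-2}\na\phi+\dot\rho u_0\eo\big)=0,\qquad\dot\rho=\bar\rho\bar c^{-2}(\Psi-u_0\phi_x).
\]
We have $\phi=0$ on $\Ga_0$, and $\phi_x=\dot\rho=0$ on $\Ga_L$. Multiply this equation by $\phi$ and \eqref{lin2} by $\Psi$, integrate and add. The mixed terms cancel, and
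\[
\int_\N\frac{\bar\rho}{U^2}\Big(|\na\phi|^2-\frac{|\ub|^2}{\bar c^2}\phi_x^2\Big)+|\na\Psi|^2+\frac{\bar\rho}{\bar c^2}\Psi^2=0 .
\]
Since $|\ub|<\bar c$, we get $\phi=\Psi=0$. Hence $q=0$ and $\bw'=0$, then $\dot K=0$, and finally $w_1=0$.

\subsubsection{Short nozzles}

Let $\bw=\A\bw=\dot\bE+\na\phi$ and $\Psi=\Psi[\bw]$. The constants below are independent of $L\le L_0$. For $\eta\in H^1(\N)$ vanishing on $\Ga_0$ and for any $f$, we have
\[
\|\eta\|+L^{1/2}\|\eta\|_{\Ga_L}\le CL\|\na\eta\|,\qquad\|\T_{\ub}f\|+L^{1/2}\|\T_{\ub}f\|_{\Ga_L}\le CL\|f\| .
\]
Testing \eqref{lin2} with $\Psi$ gives $\|\Psi\|\le CL^2\|\bw\|$. Therefore $\|\dot\bd\|+L^{1/2}\|\dot\bd\|_{\Ga_L}\le CL\|\bw\|$, where $\dot m=\dot K-\bar h\dot s$ is regarded as a function on $\Nb$. The choice $\eta=\phi$ in \eqref{weak} yields
\[
\|\na\phi\|^2\le CL\|\na\phi\|\big(\|\na\phi\|+\|\bw\|\big).
\]
For small $L$ it follows that $\|\bw\|\le CL\|\bw\|$, so $\bw=0$.

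\subsubsection{Columnar flows}

Complexify $\Hh_\al$. For $k\in\mathbb Z$, let $\Hh^k$ be the closed subspace on which rotation by an angle $\theta$ about the axis acts as multiplication by $e^{ik\theta}$. The operators $\A_0$ and $\A_1$ commute with rotations, because the sum $\sum_j(\dot v_j\na\bar Y_j-\dot Y_j\na\bar v_j)$ is unchanged when $(\dot v,\dot Y,\bar v,\bar Y)$ are rotated together. Thus $I-\A$ has index zero on each $\Hh^k$, and its kernel is the sum of its kernels on these spaces.

If $\bw\in\Hh^k$ and $k\ne0$, rotation by $\pi/|k|$ changes the sign of $\bw$. Hence $\|\bw\|_0\le C|k|^{-\beta}\|\bw\|_\beta$. The constant in \eqref{kernel} is uniform for $L$ in a compact subset of $(0,\infty)$. So, for such $L$, only finitely many $k$ can contribute to the kernel.

Fix $k$ and $L_0$. Let $\mathsf D={\rm diag}(L/L_0,1,1)$. Pull back by $\mathsf D$ to the nozzle of length $L_0$, treating $\bw$ and $\dot\bE$ as one-forms. We claim that $\A|_{\Hh^k}$ then depends analytically on $L$ near $L_0$, in the operator norm. There are three points to check.
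\begin{enumerate}[(i)]
\item We have $\bar\tau=x/U$ and $\bar\zeta=\bar hx/U$, while $\bar Y$ and $\bar v$ are $y$ and $\ub'(y)$ rotated by the angle $-\Omega x/U$. So all coefficients are analytic in $L$ with values in $C^2$.
\item Only the scalar modes $k'\in\{k-1,k,k+1\}$ occur in $\dot\bq$. On such a mode,
\[
\T_{\ub}f(x,y)=\int_0^xU^{-1}e^{-ik'\Omega(x-x')/U}f(x',y)\,dx',
\]
which is analytic in $L$ after rescaling.
\item The rescaled problem \eqref{ellf} is the problem for $L_0$ with $\bF$ and $m$ replaced by
\[
\mathsf D^{-1}\bF+(a-\mathsf D^{-1}a\mathsf D^{-1})\bz\qquad\text{and}\qquad m+(\ub-\mathsf D^{-1}\ub)\cdot\bz .
\]
The rescaled Poisson equation is the one for $L_0$ with the extra term $\bG=(1-L_0^2/L^2)\Psi_x\eo$. These changes preserve admissibility, are analytic in $L$, and vanish at $L_0$. By Proposition \ref{elliptic} and \eqref{P1}, both solution operators are given by convergent Neumann series.
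\end{enumerate}

By the analytic Fredholm theorem, an analytic family of Fredholm operators of index zero on an interval is either nowhere invertible, or invertible outside a set without accumulation points in the interval. Part (c) excludes the first case, and also excludes all small $L$ from the exceptional set. Since only finitely many $k$ contribute on each compact interval, (d) follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{counter}}

Put $a_0=1-(\gamma p_0)^{-1}$, so that $\kappa_0:=\langle\rho_0^2\rangle-\langle\rho_0\rangle^2/a_0>0$. The flow \eqref{ex} is a background solution with $\bar\rho\bar u_1^2=1$ and $|\ub|^2/\bar c^2=1-a_0$.

\subsubsection{Step 1: Reduction to an eigenvalue problem}

Suppose that \eqref{ex} is structurally stable. Let $\dot b$ be smooth and axisymmetric. Take $b=\bar b+\varepsilon\dot b$ and leave the boundary data unchanged. As in \S\ref{nec}, we obtain a solution of the linearized problem with $\Delta\Psi=\dot\rho-\dot b$. After averaging over rotations, it is axisymmetric.

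Let $\xi=\int_0^x\bw'/\bar u_1$. The linearized momentum equations, together with the linearization of $\bu\cdot\na p+\gamma p\dv\bu=0$, are
\[
\xi_{xx}=-\na'\dot p+\bar\rho\na'\Psi,\qquad\bar\rho\bar u_1(\p_xw_1+\bw'\cdot\na'\bar u_1/\bar u_1)=-(\dot p-\bar\rho\Psi)_x,\qquad\bar u_1\dot p_x+\gamma p_0\dv\bw=0 .
\]
Eliminating $w_1$, and using $\dot s=-\xi\cdot\na'\bar s$, we get
\begin{equation}\label{xi}
\dv'\xi_x=(a_0\dot p-\bar\rho\Psi)_x,\qquad\dot\rho=(1-a_0)\bar\rho\dot p-\xi\cdot\na'\bar\rho .
\end{equation}
Moreover $\xi=\xi_x=0$ on $\Ga_0$ and $\xi\cdot\bn=0$ on $\Ga_w$.

Rescale $x$ to $(0,1)$ and put $\psi=M\Psi$. Let $\mathcal V$ be the space of axisymmetric $H^1$ functions on $(0,1)\times D$ that vanish at $x=0$ and $x=1$, with the inner product
\[
(\psi,\eta)_L=\int\psi_x\eta_x+L^2\na'\psi\cdot\na'\eta .
\]
For $\psi\in\mathcal V$, let $\varpi\in H^1$, vanishing at $x=1$, be the Lax--Milgram solution of
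\begin{equation}\label{varpi}
\int(a_0\varpi-\rho_0\psi)_x\eta_x+L^2(\na'\varpi-\rho_0\na'\psi)\cdot\na'\eta=0\qquad\text{for all }\eta\in H^1\text{ vanishing at }x=1 .
\end{equation}
Then $\|\varpi\|_L\le C\|\psi\|_L$, uniformly in $L$. Define
\[
\Xi=\frac1r\int_0^r\big(a_0\varpi-\rho_0\psi-a_0\varpi|_{x=0}\big)r'\,dr',\qquad\varrho[\psi]=(1-a_0)\rho_0\varpi-\Xi\,\p_r\rho_0 .
\]
The map $\psi\mapsto\varrho[\psi]$ is bounded from $\mathcal V$ to $L^2$. Hence
\[
(\mathcal K_L\psi,\eta)_L=-\int\varrho[\psi]\,\eta\qquad(\eta\in\mathcal V)
\]
defines a real compact operator $\mathcal K_L$ on $\mathcal V$, which does not depend on $M$.

By the equations for $\xi_{xx}$ and $\dv'\xi_x$, the function $\dot p$ satisfies \eqref{varpi} for smooth $\eta$ vanishing near $x=1$. Expand $\dot p-\varpi$ in Neumann eigenfunctions of $D$, with eigenvalues $\mu_j\ge0$. Its coefficients $e_j(x)$ are continuous on $[0,1]$ and satisfy
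\[
a_0e_j''=L^2\mu_je_j,\qquad e_j'(0)=e_j(1)=0,
\]
so they vanish. Thus $\dot p=\varpi$. By \eqref{xi}, $\xi\cdot{\bf e}_r=\Xi$ and $\dot\rho=M\varrho[\psi]$. The Poisson equation becomes
\[
(\psi-L^2M^2\mathcal K_L\psi,\eta)_L=L^2M\int\dot b\,\eta\qquad\text{for all }\eta\in\mathcal V .
\]
Since $\dot b$ is arbitrary, $I-L^2M^2\mathcal K_L$ has dense range. By the Fredholm alternative, $(LM)^{-2}$ is not an eigenvalue of $\mathcal K_L$. It therefore suffices to show that $\mathcal K_L$ has a positive eigenvalue when $L$ is large.

\subsubsection{Step 2: The limit of a long nozzle}

Let $\mathcal K_\infty\psi=\kappa_0(-\p_x^2)^{-1}\langle\psi\rangle$, with Dirichlet conditions at $x=0,1$. Then $(\mathcal K_\infty\psi,\eta)_L=\kappa_0\int\langle\psi\rangle\eta$. So $\mathcal K_\infty$ is self-adjoint for every $L$, and $\kappa_0/\pi^2$ is a simple isolated eigenvalue. We claim that $\mathcal K_L-\mathcal K_\infty\to0$ as $L\to\infty$, in the operator norm of $(\mathcal V,\|\cdot\|_L)$.

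Let $L_n\to\infty$ and $\|\psi_n\|_{L_n}\le1$. Along a subsequence, $\psi_n$ and $\varpi_n$ converge weakly in $H^1$ to functions $\psi_*(x)$ and $\varpi_*(x)$ of $x$ alone. The convergence is strong in $L^2$, and so is that of the traces at $x=0$. Taking $\eta=\eta(x)$ in \eqref{varpi} gives $\langle a_0\varpi_n-\rho_0\psi_n\rangle=0$. Hence $a_0\varpi_*=\langle\rho_0\rangle\psi_*$, and $\varpi_*(0)=0$.

Consequently $\Xi_n\to\Xi_*$ and $\varrho[\psi_n]\to\varrho_*$ in $L^2$, where $\dv'(\Xi_*{\bf e}_r)=(\langle\rho_0\rangle-\rho_0)\psi_*$ and $\Xi_*=0$ at $r=1$. Integration by parts gives
\[
\langle\varrho_*\rangle=\frac{1-a_0}{a_0}\langle\rho_0\rangle^2\psi_*+\big\langle\rho_0(\langle\rho_0\rangle-\rho_0)\big\rangle\psi_*=-\kappa_0\psi_* .
\]
If $\|\eta\|_{L_n}\le1$, then $\|\eta\|_{L^2}\le C$ and $\|\eta-\langle\eta\rangle\|_{L^2}\le C/L_n$. It follows that, uniformly in such $\eta$,
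\[
\big((\mathcal K_{L_n}-\mathcal K_\infty)\psi_n,\eta\big)_{L_n}=-\int\big(\varrho[\psi_n]+\kappa_0\langle\psi_n\rangle\big)\eta\longrightarrow0 .
\]
This proves the claim.

On a small circle about $\kappa_0/\pi^2$, the resolvent of $\mathcal K_\infty$ is bounded independently of $L$, by self-adjointness. So, for large $L$, the Riesz projection of $\mathcal K_L$ for this circle has rank one. The circle then encloses exactly one eigenvalue of $\mathcal K_L$. This eigenvalue is real because $\mathcal K_L$ is real, and hence it is positive. If $M$ is chosen so that $(LM)^{-2}$ equals it, Step 1 shows that \eqref{ex} is not structurally stable.\hfill$\Box$

\end{document}
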